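\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Classification of the phases of 1D commuting spin chains without scale invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study translation invariant commuting Hamiltonians on a ring, of any finite range, possibly frustrated, and with arbitrary ground state degeneracy. To each of them we attach a nonnegative integer matrix. Two such Hamiltonians are joined by a translation invariant gapped path of commuting Hamiltonians if and only if their matrices are strong shift equivalent. When sites may be blocked, they are joined by a gapped path, commuting or not, if and only if the matrices have shift equivalent $k$-th powers for some $k$. This condition is decidable. Without blocking, shift equivalence itself is necessary for a translation invariant path, and a recent theorem in symbolic dynamics makes it sufficient when no period is missing. The degeneracy, which is a complete invariant in the scale invariant case, can be shared on every ring by arbitrarily many phases. We also give a gapped frustration free chain whose translation invariant phase contains no commuting Hamiltonian.
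\end{abstract}

\maketitle

\section{Introduction}

Commuting Hamiltonians are the standard solvable representatives of gapped phases, and one dimension is the natural place to seek their complete classification. The known answer there is that the ground state degeneracy determines the phase. This answer concerns Hamiltonians whose degeneracy does not grow with the system. It does not cover even the classical constraint that forbids two adjacent up spins, which has exponentially many ground states.

Two Hamiltonians on a ring are in the same phase if one can be deformed into the other through local Hamiltonians whose gap is uniform in the system size. Some authors allow neighbouring sites to be blocked first~\cite{Schuch}, while others keep the translation by one site~\cite{Beigi}. One may also ask that the terms commute throughout the deformation. We treat each of these versions.

Chen, Gu and Wen~\cite{Chen} and Schuch, P\'erez-Garc\'ia and Cirac~\cite{Schuch} classified chains whose ground spaces are spanned by a fixed number of matrix product states. For a unique ground state, blocking was later shown to be unnecessary~\cite{BO,SW}. Yoshida~\cite{Yoshida} and Haah~\cite{Haah} treated stabilizer Hamiltonians. Haah's result allows growing degeneracy, and reduces such a chain after blocking to Ising models and decoupled spins.

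The work closest to ours is that of Beigi~\cite{Beigi}. Using a decomposition of Bravyi and Vyalyi~\cite{BV}, he encodes the ground space of a frustration free nearest neighbour commuting chain in a directed graph. He proves that if the chain is \emph{scale invariant}, that is, if its degeneracy is the same on all large rings, then this degeneracy determines the phase.

In this paper we remove the assumptions of scale invariance, frustration freeness and nearest neighbour range. Every commuting chain determines a nonnegative integer matrix, and its phase is governed by the two equivalence relations that Williams~\cite{Williams} introduced for shifts of finite type. For chains with matrices $A$ and $B$ we prove the following.
\begin{enumerate}
\item A translation invariant commuting path exists if and only if $A$ and $B$ are strong shift equivalent (Theorem~\ref{thm:comm}).
\item A gapped path exists after blocking if and only if $A^k$ and $B^k$ are shift equivalent for some $k$. This holds even if the path is neither commuting nor periodic, and it is decidable (Theorem~\ref{thm:gapped}).
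\item A translation invariant gapped path without blocking forces $A$ and $B$ themselves to be shift equivalent (Proposition~\ref{prop:nec}). With a theorem of Bilich, Brix, Bruce and Dor-On~\cite{BBBD}, this gives a complete classification in the sense of~\cite{Beigi} when no period is missing (Corollary~\ref{cor:noblock}).
\end{enumerate}
Beigi's theorem is the case in which $A$ and $B$ are identity matrices. One case stays open, namely non-commuting paths without blocking when the hypothesis of Corollary~\ref{cor:noblock} fails. There we show only that strong shift equivalence is sufficient and that shift equivalence is necessary.

Our use of boundary algebras follows~\cite{BV} and is related to the support algebras of quantum cellular automata~\cite{GNVW}. Integer invariants of approximately local unitaries on unconstrained chains were obtained in~\cite{RWW}. Strong shift equivalence has also recently been shown to classify Leavitt path algebras up to graded Morita equivalence~\cite{BD}.

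\section{Preliminary observations}\label{sec:prelim}

Let $M_d$ be the algebra of $d\times d$ complex matrices. A \emph{chain} $H$ is specified by a hermitian $h\in M_d^{\otimes r}$ with $r\geq2$. On a ring of $N$ sites its Hamiltonian is $H_N=\sum_jh_j$, where $h_j$ is a copy of $h$ on sites $j,\dots,j+r-1$. We identify $h$ with $\openone\otimes h$, so the range can always be increased. The chain is \emph{commuting} if all translates of $h$ on the infinite line commute. We write $P_N$ for the projection onto the lowest eigenspace of $H_N$, and $H^{[p]}$ for the chain obtained by blocking $p$ sites into one.

A \emph{gapped path} is a family $H_N(s)=\sum_jh_{j,N}(s)$, $0\le s\le1$, given for all large $N$ divisible by some integer $q$, with the following properties. The local dimension and the range are fixed. The terms are continuous and piecewise $C^1$ in $s$, and they and their derivatives are uniformly bounded. The lowest eigenvalue is separated from the rest of the spectrum by a constant $\gamma>0$. The integer $q$ accommodates chains such as the Ising antiferromagnet, which is frustrated on odd rings. The path is \emph{translation invariant} if all $h_{j,N}(s)$ are translates of one $h(s)$. It is \emph{commuting} if, in addition, every $h(s)$ defines a commuting chain.

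An \emph{ancilla} is an extra register on every site, carrying a nonnegative on-site term with one dimensional kernel. When we say that two chains are joined by a path, we allow ancillas on both and any identification of the local Hilbert spaces. The identification does not matter, since on-site unitaries are connected to the identity. We write $H\equiv H'$ if $H$ and $H'$ are joined by a commuting path. This relation is transitive, because ancillas can be attached to a whole path.

Call a commuting chain \emph{frustration free} if $h\ge0$ and $\ker H_N\ne0$ for all large $N$ divisible by some $q$. On these rings its gap is at least the smallest positive eigenvalue of $h$.

\begin{lemma}\label{lem:moves}
Let $H$ and $H'$ be frustration free commuting chains. Then $H\equiv H'$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\ker H_N=\ker H'_N$ for all large $N$, and the translates of $h$ commute with those of $h'$.
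\item[(ii)] \emph{(Embedding.)} $\C^d\subseteq\C^{d'}$ is the range of a projection $\pi$, and $h'$ is $h$, extended by zero, plus the on-site term $\openone-\pi$.
\item[(iii)] \emph{(Regrouping.)} Each site of $H$ is a product $L\otimes R$, and $H'$ is the same Hamiltonian with $R_j\otimes L_{j+1}$ regarded as site $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), interpolate linearly. If $\gamma$ bounds both gaps, then $(1-s)H_N+sH_N'\ge\gamma(\openone-P_N)$.

For (ii), attach ancillas with terms $\openone-\proj0$ so that both chains have local space $\C^d\otimes\C^{d'}$. By (i), the first is equivalent to the embedding of $H$ along $\C^d\otimes\ket0$, and the second to its embedding along $\ket0\otimes\C^d$. These differ by an on-site unitary.

For (iii), attach an ancilla $L'\cong L$ and let $W_j$ swap $L'_j$ with $L_{j+1}$. The $W_j$ have disjoint supports, so conjugation by $\prod_je^{i\theta W_j}$, $0\le\theta\le\pi/2$, is a commuting path. It ends at $H'$ on the registers $R_j\otimes L_j'$, with $L$ as an ancilla. The ancilla term is returned to its standard position by (i).
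\end{proof}

We identify a square nonnegative integer matrix $A$ with the directed graph that has $A_{uv}$ edges from $u$ to $v$. The origin and terminus of an edge $e$ are $o(e)$ and $t(e)$. Closed walks have a marked starting point, so there are $\tr A^N$ of length $N$. The \emph{graph chain} $H_A$ has one basis vector for each edge, and its local term is
\[
h=\openone-\sum_{t(e)=o(f)}\proj{e}\otimes\proj{f}.
\]
Its kernel is spanned by the closed walks.

In the following definitions $R$ and $S$ are rectangular nonnegative integer matrices~\cite{Williams,LM}. \emph{Strong shift equivalence}, written $A\approx B$, is the equivalence relation generated by $RS\approx SR$. Williams proved that it is the same as conjugacy of the associated shifts of finite type. \emph{Shift equivalence}, written $A\sim B$, means that for some $R$, $S$ and $\ell\ge1$,
\begin{align}\label{eq:se}
AR=RB,\qquad SA=BS,\qquad RS=A^\ell,\qquad SR=B^\ell .
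\end{align}
Strong shift equivalence implies shift equivalence. Conversely, \eqref{eq:se} gives $A^p\approx B^p$ for all $p\ge\ell$, through the factors $R$ and $SA^{p-\ell}$. Deleting an isolated vertex is a strong shift equivalence.

\section{Weighted graphs encode commuting Hamiltonians of any range}\label{sec:graphs}

Blocking would make any chain nearest neighbour, but it would lose the translation by one site. We therefore work with an algebra on $r-1$ sites. Call a unital $*$-subalgebra $\cD\subseteq M_d^{\otimes(r-1)}$ \emph{admissible} for $h$ if
\begin{align}\label{eq:adm}
h\in\cD\otimes M_d,\qquad \openone\otimes\cD\subseteq\cD\otimes M_d,\qquad [h,\openone\otimes\cD]=0 .
\end{align}
Let $\cD_j$ be the copy of $\cD$ starting at site $j$. For $k>j$, both $h_k$ and $\cD_k$ lie in the algebra generated by $\cD_{j+1}$ and the sites from $j+r$ on. Hence $h_j$ commutes with them, and the chain is commuting.

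Conversely, every commuting chain has an admissible algebra. A \emph{slice} of an operator over some sites is the result of applying a linear functional to those sites. Let $\cD^0$ be the unital algebra generated by the operators $\openone^{\otimes k}\otimes x$, where $0\le k\le r-2$ and $x$ is a slice of $h$ over its last $k+1$ sites. The generators with $k=0$ give the first condition in~\eqref{eq:adm}. For a generator $y$ of index $k$, the slices of $\openone\otimes y$ over the last site are generators of index $k+1$ or scalars, which gives the second. Slicing $[h_1,h_{k+2}]=0$ over the sites beyond $r$ gives the third.

Fix an admissible $\cD$ and write $(\C^d)^{\otimes(r-1)}=\bigoplus_\alpha\cH_\alpha\otimes\cM_\alpha$, where the $\cH_\alpha$ are the irreducible representations of $\cD$ and the $\cM_\alpha$ are multiplicity spaces. Let $z_\alpha$ be the corresponding central projections. The space $\cH_\alpha\otimes\C^d$ carries commuting actions of $h$ and $\openone\otimes\cD$. It therefore decomposes as
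\begin{align}\label{eq:edges}
\cH_\alpha\otimes\C^d\cong\bigoplus_{e:\ o(e)=\alpha}\cH_{t(e)},
\end{align}
with $h$ acting on the summand $e$ as a real number $w(e)$. This defines a weighted graph $\Gamma(h,\cD)$, in which every vertex has an outgoing edge. The weight of a walk is the sum of the weights of its edges.

\begin{lemma}\label{lem:spec}
For $N\ge2r$, the eigenvalues of $H_N$, with multiplicity, are the weights of the closed walks of length $N$ in $\Gamma(h,\cD)$.
\end{lemma}

\begin{proof}
Consider $h_1+\dots+h_N$ on an open chain of $N+r-1$ sites. Split the chain into its first $r-1$ sites, the middle, and its last $r-1$ sites. Every $h_j$ lies in $\cD\otimes M_d^{\otimes(N-r+1)}\otimes\cD'$, where $\cD'$ is the commutant of $\cD$. The sum is thus given by operators $K_{\alpha\beta}$ on $\cH_\alpha\otimes(\C^d)^{\otimes(N-r+1)}\otimes\cM_\beta$. Applying~\eqref{eq:edges} $N$ times shows that the eigenvalues of $K_{\alpha\beta}$ are the weights of the walks of length $N$ from $\alpha$ to $\beta$.

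Now glue the two ends by the homomorphism $x\otimes y\otimes z\mapsto xz\otimes y$. No term meets both ends, so each $h_j$ goes to the corresponding term on the ring. Hence $H_N\cong\bigoplus_\alpha K_{\alpha\alpha}$.
\end{proof}

Let $\mu$ be the smallest mean weight of a cycle. Call an edge \emph{critical} if it lies on a cycle of mean weight $\mu$. The \emph{matrix of the chain}, $A$, is the adjacency matrix of the critical edges, with isolated vertices removed. Each of its edges lies on a cycle, so $A$ is a direct sum of irreducible matrices.

Frustration is removed by the usual shortest path potential. Subtract $\mu$ from $h$, so that no closed walk has negative weight. Let $\phi(\alpha)$ be the least weight of a possibly empty walk ending at $\alpha$, and put $g=\sum_\alpha\phi(\alpha)z_\alpha$. The term
\begin{align}\label{eq:pot}
h+s\,(g\otimes\openone-\openone\otimes g)
\end{align}
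satisfies~\eqref{eq:adm} for every $s$ and does not change $H_N$. At $s=1$ its eigenvalues are $w(e)+\phi(o(e))-\phi(t(e))\ge0$, and they vanish on critical edges. So every commuting chain is joined by a commuting path to a frustration free one. Moreover, the closed walks of weight zero are exactly those made of critical edges. By Lemma~\ref{lem:spec} the ground state degeneracy is $\tr A^N$ whenever this number is nonzero.

\begin{lemma}\label{lem:indep}
Up to strong shift equivalence, $A$ does not depend on $\cD$. It is also unchanged by increasing the range and by attaching an ancilla.
\end{lemma}

\begin{proof}
Let $\cD^\flat\subseteq\cD$ be generated by the slices of $h$ and of $\openone\otimes\cD$ over the last site. Then $h$ and $\openone\otimes\cD$ lie in $\cD^\flat\otimes M_d$, so $\cD^\flat$ is admissible. After $k$ repetitions we have the algebra generated by the generators of $\cD^0$ of index less than $k$ and by the shifted slices of $\cD$ over $k$ sites. For $k=r-1$ this is $\cD^0$. It therefore suffices to compare $\cD$ with $\cD^\flat$.

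Let $\cK_a$ be the irreducible representations of $\cD^\flat$. We have decompositions
\[
\cH_\alpha\cong\bigoplus_{\rho:\,\alpha\to a}\cK_a,\qquad
\cK_a\otimes\C^d\cong\bigoplus_{f:\,a\to\beta}\cH_\beta ,
\]
where $h$ acts on the summand $f$ as a number $w(f)$. Give each $\rho$ weight zero. The edges $\rho$ and $f$ form a bipartite graph. Its walks $\rho f$ are the edges of $\Gamma(h,\cD)$, and its walks $f\rho$ are the edges of $\Gamma(h,\cD^\flat)$. In particular $\mu$ is the same for both, and we may take $\mu=0$.

Keep only those $\rho$ and $f$ that lie on a closed walk of weight zero, and let $R$ and $S$ count them. Two consecutive edges that are kept also lie consecutively on such a walk, obtained by splicing at their common vertex. So the two matrices are $RS$ and $SR$, up to isolated vertices.

The algebra $\openone\otimes\cD$ is admissible for $\openone\otimes h$ and gives the same graph. If an ancilla term is placed on the last site, then $\cD$, acting trivially on the ancillas, remains admissible. Each edge keeps one copy of its old weight and gains copies of larger weight, which are not critical.
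\end{proof}

Let us look at some examples. If $A$ is a direct sum of irreducible matrices, then the matrix of $H_A$ is $A$. Indeed, take $\cD$ to be spanned by the projections onto the edges with a given terminus. Then~\eqref{eq:edges} has a summand for every edge $f$ of $A$, of weight zero if $o(f)=\alpha$ and of weight one otherwise. For a frustration free nearest neighbour chain we obtain the cycles of Beigi's graph, with multiplicities. His example without scale invariance~\cite{Beigi} has $d=4$ and
\[
h=\tfrac12\big(\openone-(\sigma_x\otimes\sigma_x)\otimes(\sigma_z\otimes\sigma_z)\big).
\]
Here $\cD$ is generated by $\sigma_x\otimes\sigma_x$, and $A=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)\approx(2)$. By the next theorem this chain is in the phase of one free qubit per site.

\section{Commuting phases are distinguished by strong shift equivalence}\label{sec:comm}

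\begin{theorem}\label{thm:comm}
Let $H$ and $H'$ be commuting chains with matrices $A$ and $B$. Then $H\equiv H_A$, and $H\equiv H'$ if and only if $A\approx B$.
\end{theorem}

\begin{proof}
\emph{Step 1: the class of $A$ is constant along a commuting path.} Let $s_n\to s$, and let $\cD^{(n)}$ be admissible for $h(s_n)$. A matrix algebra has finitely many unital $*$-subalgebras up to unitary conjugation, and its unitary group is compact. Along a subsequence we therefore have $\cD^{(n)}=u_n\cD u_n^\dagger$ with $u_n\to\openone$. Taking limits in~\eqref{eq:adm} shows that $\cD$ is admissible for $h(s)$.

On the range of the projection $(u_nz_\alpha u_n^\dagger\otimes\openone)(\openone\otimes u_nz_\beta u_n^\dagger)$, the eigenvalues of $h(s_n)$ are the weights of the edges from $\alpha$ to $\beta$, each repeated $\dim\cM_\alpha\dim\cH_\beta$ times. These projections converge. So for large $n$ the graph is that of $h(s)$, and its weights $w_n$ converge to those of $h(s)$, which we call $w$.

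There are finitely many simple cycles. One that does not have minimal mean for $w$ does not have it for $w_n$ when $n$ is large. Suppose instead that a cycle has minimal mean for $w$. Fix a large $N$ divisible by $q$ and by the lengths of all simple cycles. By Lemma~\ref{lem:spec}, repeating our cycle gives an eigenvalue of $H_N(s_n)$ whose distance from the lowest eigenvalue tends to zero. Because of the gap this distance is eventually zero, so the cycle has minimal mean for $w_n$.

The critical edges thus agree for large $n$. Since every convergent sequence has such a subsequence, the class of the matrix is locally constant in $s$. With Lemma~\ref{lem:indep}, this proves that $H\equiv H'$ implies $A\approx B$.

\emph{Step 2: reduction of the range.} By~\eqref{eq:pot} we may assume that $H$ is frustration free. The terms $h_1$ and $h_r$ commute and share exactly one site. The lemma of Bravyi and Vyalyi~\cite{BV} then gives a decomposition $\C^d=\bigoplus_\alpha L_\alpha\otimes R_\alpha$ such that
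\[
h\in\cR\otimes M_d^{\otimes(r-2)}\otimes\cL .
\]
Here $\cL=\bigoplus_\alpha\mathrm{End}(L_\alpha)$ acts on the factors $L_\alpha$, and $\cR=\bigoplus_\alpha\mathrm{End}(R_\alpha)$ acts on the factors $R_\alpha$. Put $L=\bigoplus_\alpha L_\alpha$ and $R=\bigoplus_\alpha R_\alpha$. Then $\C^d\subseteq L\otimes R$ is the range of the projection $\pi$ that requires the two labels to agree.

Let $\cR$ act on $R$, let $\cL$ act on $L$, and extend $M_d$ by zero. This defines a $*$-homomorphism
\begin{align}\label{eq:hom}
\cR\otimes M_d^{\otimes n}\otimes\cL\longrightarrow \mathrm{End}\big(R\otimes(L\otimes R)^{\otimes n}\otimes L\big)
\end{align}
for each $n$. Let $\tilde h\ge0$ be the image of $h$. Its translates commute with every $\pi_j$.

They also commute with each other. For $k\ge r-1$, the operators $\tilde h_1$ and $\tilde h_{1+k}$ act on different registers. For $1\le k\le r-2$, each of the sites $2,\dots,k+r-1$ is interior to one of the two terms. Their two products are then the images of $h_1h_{1+k}$ and $h_{1+k}h_1$ under~\eqref{eq:hom}, and so are equal.

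Embedding $H$ gives the terms $\tilde h_j\pi_j\pi_{j+r-1}$ and $\openone-\pi_j$. By Lemma~\ref{lem:moves}(i) we may replace them by $\tilde h_j$ and $\openone-\pi_j$. After regrouping, $\tilde h_j$ acts on $r-1$ sites and $\pi_j$ on two. Repeating this, we reach $r=2$.

Apply the construction once more. Now $\tilde h$ acts on a single site $R\otimes L$ and preserves each block $R_\alpha\otimes L_\beta$. Choose an eigenbasis in every block, and regard its null vectors as edges from $\alpha$ to $\beta$. All terms are diagonal in this basis, and the kernel is spanned by the closed walks. Let $A'$ be the matrix of the edges that lie on cycles, with isolated vertices removed. Lemma~\ref{lem:moves}(i) and (ii) give $H\equiv H_{A'}$, and Step 1 gives $A'\approx A$.

\emph{Step 3: $H_{RS}\equiv H_{SR}$ for matrices $R$ and $S$ such that $RS$ has a cycle.} An edge of $RS$ is an edge of $R$ followed by an edge of $S$. Embed the local space of $H_{RS}$ in the product of two registers that hold these edges. The resulting chain is diagonal, and its kernel is spanned by the closed walks that alternate between $R$ and $S$. After regrouping, it has the same kernel as the corresponding embedding of $H_{SR}$, which is also diagonal. Lemma~\ref{lem:moves} proves the claim.

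Steps 2 and 3 give $H\equiv H_A$. If $A\approx B$, they give $H\equiv H_A\equiv H_B\equiv H'$.
\end{proof}

Step 1 used only the continuity of the path. The paths built in Steps 2 and 3 are gapped on every large ring with $\tr A^N\neq0$.

The chain $H_A^{[p]}$ is diagonal and has the same kernel as an embedding of $H_{A^p}$. Hence the matrix of $H^{[p]}$ is strong shift equivalent to $A^p$.

If $H$ is frustration free with degeneracy $D$ on all large rings, then $\tr A^N=D$ for all large $N$. An irreducible block of $A$ with bounded traces is a single cycle, and constancy of the trace makes each cycle a loop. So $A$ is the $D\times D$ identity matrix, and we recover Beigi's theorem, now for any range.

\section{Gapped phases are distinguished by shift equivalence}\label{sec:gapped}

Along a non-commuting path there is no graph to follow. We recover integer matrices instead by counting the states of a domain wall between the two ends of the path.

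\begin{proposition}\label{prop:nec}
Let $H$ and $H'$ be commuting chains with matrices $A$ and $B$. If they are joined by a gapped path, then $A^k\approx B^k$ for some $k\ge1$. If the path is translation invariant, then $A\sim B$.
\end{proposition}

We use two standard facts~\cite{HW,BMNS,NSY}. The first is quasi-adiabatic continuation. For a gapped path there are hermitian operators $\Psi(Z,s)$, supported on sets $Z$ of sites, with
\[
\sum_{Z\ni x,y}\|\Psi(Z,s)\|\le C\,(1+\dist(x,y))^{-4},
\]
such that the unitary $U$ generated by $\sum_Z\Psi(Z,s)$ satisfies $UP_N(0)U^\dagger=P_N(1)$. The constant $C$ is independent of $N$, and $\Psi$ is translation invariant if the path is.

The second follows from the Lieb-Robinson bound~\cite[Sec.~III]{NSY}. Let $U_\Lambda$ be generated by the terms with $Z\subseteq\Lambda$. If $O$ is supported in $X\subseteq\Lambda'\subseteq\Lambda$, then
\begin{align}\label{eq:lr}
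\|U_\Lambda OU_\Lambda^\dagger-U_{\Lambda'}OU_{\Lambda'}^\dagger\|\le C'\|O\|\sum_{x\in X}\sum_{y\in\Lambda\setminus\Lambda'}(1+\dist(x,y))^{-4},
\end{align}
with $C'$ independent of $N$. The same bound holds with each unitary replaced by its adjoint. If $X$ is an arc at distance at least $m$ from $\Lambda\setminus\Lambda'$, the double sum is at most a constant times $m^{-2}$, however long $X$ is.

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
By Theorem~\ref{thm:comm} we may assume that the path joins $H_A$ to $H_B$, with ancillas. The edges of $A$ are then orthonormal vectors in the local space $\C^d$, and so are the edges of $B$. Take $N$ large and divisible by $q$ and by the periods of all irreducible blocks of $A$ and $B$.

For an arc $I$, let $\Pi^A_I(u,v)$ project the sites of $I$ onto the span of the walks of $A$ from $u$ to $v$. A dot in place of a vertex denotes summation over it, and $\Pi_I^A=\Pi_I^A(\cdot,\cdot)$. We use the same notation for $B$. We write $\simeq$ for equality up to a constant times $m^{-2}$ in operator norm, where the constant is independent of $N$, $m$ and the arcs.

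\emph{Step 1: local constraints.} Let $I^+$ be $I$ extended by $m$ sites at each end, with $|I^+|\le N/2$. We claim that
\begin{align}\label{eq:local}
(\openone-\Pi^B_I)\,U\Pi^A_{I^+}U^\dagger\simeq0,\qquad
(\openone-\Pi^A_I)\,U^\dagger\Pi^B_{I^+}U\simeq0 .
\end{align}
The operator $O=U^\dagger(\openone-\Pi_I^B)U$ annihilates $P_N(0)$. By~\eqref{eq:lr}, $O\simeq O'$ for some $O'$ supported in $I^+$.

Suppose that $\Pi^A_{I^+}(u,v)\neq0$. Then $u$ and $v$ lie in one irreducible block. By the choice of $N$, there is a walk $\delta$ from $v$ to $u$ of length $N-|I^+|$. For every $\psi$ in the range of $\Pi^A_{I^+}(u,v)$, the vector $\psi\otimes\ket\delta$ is a ground state. Hence
\[
\|O'\Pi^A_{I^+}(u,v)\|\le\|O'P_N(0)\|\le\|O'-O\| .
\]
Summing over $u$ and $v$ proves the first relation. The second is symmetric.

\emph{Step 2: domain walls.} Let $J=[x,y)$ with $10m<y-x\le N/2$. On the sites of $J$ consider the projection
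\[
\Omega=U_J\,\Pi^A_J(u,u')\,U_J^\dagger ,
\]
whose rank is $(A^{y-x})_{uu'}$. Put $\Pi=\Pi^B_{[x+2m,\,y-2m)}$. We have
\[
\Omega\le U_J\Pi^A_{[x+m,\,y-m)}U_J^\dagger\simeq U\Pi^A_{[x+m,\,y-m)}U^\dagger .
\]
So the first relation in~\eqref{eq:local} gives $\Omega\simeq\Pi\Omega\Pi$.

Write $\Omega=\Omega_1\Omega_2\Omega_3$, where the factors are the conjugates by $U_J$ of
\[
\Pi^A_{[x,\,x+4m)}(u,\cdot),\qquad \Pi^A_{[y-4m,\,y)}(\cdot,u'),\qquad \Pi^A_{[x+3m,\,y-3m)} .
\]
By~\eqref{eq:lr} and the second relation in~\eqref{eq:local}, $\Omega_3\Pi\simeq\Pi$. By~\eqref{eq:lr}, $\Omega_1\simeq E_u$ and $\Omega_2\simeq F_{u'}$, where $E_u$ and $F_{u'}$ are defined in the same way with $U_{[x,x+5m)}$ and $U_{[y-5m,y)}$ in place of $U_J$. Thus $\Omega\simeq\Pi E_uF_{u'}\Pi$.

The projections $E_u$ and $F_{u'}$ act trivially on $J_0=[x+5m,y-5m)$, and the $\Pi^B_{J_0}(v,v')$ are mutually orthogonal. Splitting the walks in $\Pi$ at the ends of $J_0$ therefore gives
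\begin{align}\label{eq:wall}
\Omega\simeq\sum_{v,v'}X_{uv}\otimes\Pi^B_{J_0}(v,v')\otimes Y_{v'u'} .
\end{align}
Here $X_{uv}$ is the compression of $E_u$ by $\Pi^B_{[x+2m,\,x+5m)}(\cdot,v)$, and $Y_{v'u'}$ is the compression of $F_{u'}$ by $\Pi^B_{[y-5m,\,y-2m)}(v',\cdot)$. Both have spectrum in $[0,1]$. The first does not depend on $y$, and the second does not depend on $x$.

Fix $m$, independently of $N$, so that the error in~\eqref{eq:wall} is at most $1/4$. Then every eigenvalue of the right side lies in $[0,1/4]$ or $[3/4,1]$, and the number in $[3/4,1]$ is the rank of $\Omega$. The nonzero eigenvalues are products $\xi\eta$ of eigenvalues of $X_{uv}$ and $Y_{v'u'}$. If $\xi\eta\ge3/4$, then $\xi,\eta\ge3/4$. Conversely, if $\xi,\eta\ge3/4$, then $\xi\eta>1/4$, and so $\xi\eta\ge3/4$.

Let $(R_x)_{uv}$ and $(S_y)_{v'u'}$ count the eigenvalues of $X_{uv}$ and $Y_{v'u'}$ that are at least $3/4$. With $c=10m$ we have shown that
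\begin{align}\label{eq:count}
A^{y-x}=R_x\,B^{y-x-c}\,S_y\qquad(c<y-x\le N/2).
\end{align}
The entries of $R_x$ and $S_y$ are integers between $0$ and $d^{5m}$.

\emph{Step 3: from counting to equivalence.} Let $\nu$ bound the sizes of $A$ and $B$. For $n\ge\nu$ the kernels and ranges of $A^n$ and $B^n$ do not depend on $n$. By~\eqref{eq:count} and its analogue for the reversed path, $A^\nu$ and $B^\nu$ have the same rank. Consequently, whenever $A^n=RB^{n-c}S$ with $n\ge c+\nu$, the matrix $RB^{n-c}$ has the same kernel as $B^\nu$, and $B^{n-c}S$ has the same range as $B^\nu$.

The pair $(R_x,S_x)$ takes a bounded number of values. For large $N$ it therefore takes the same value $(R,S)$ at three multiples of $c+2\nu$ in $[0,N/2]$. Let $a$ and $b$ be the distances between consecutive ones. Then $A^n=RB^{n-c}S$ for $n=a$, $b$ and $a+b$. From $A^aA^b=A^{a+b}$ we obtain
\[
RB^{a-c}(SR-B^c)B^{b-c}S=0,\qquad\text{and hence}\qquad B^\nu(SR-B^c)B^\nu=0 .
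\]
Put $R'=RB^\nu$ and $S'=B^{a-c-\nu}S$. Since $a-c-\nu\ge\nu$, we get $R'S'=A^a$ and $S'R'=B^a$. Thus $A^a\approx B^a$.

If the path is translation invariant, then $R_x$ and $S_x$ do not depend on $x$, and we may also use $n=a+1$. This gives
\[
(AR-RB)B^{a-c}S=0,\qquad RB^{a-c}(SA-BS)=0 .
\]
Hence $AR'=R'B$ and $S'A=BS'$, so $A\sim B$.
\end{proof}

To state the classification, consider those ratios of nonzero eigenvalues of $A\oplus B$ that are roots of unity. Let $k_0$ be the least common multiple of their orders.

\begin{theorem}\label{thm:gapped}
For commuting chains $H$ and $H'$ with matrices $A$ and $B$, the following are equivalent.
\begin{enumerate}
\item[(a)] For some $p$, the chains $H^{[p]}$ and $H'^{[p]}$ are joined by a gapped path.
\item[(b)] For some $p$, they are joined by a commuting path.
\item[(c)] $A^k\sim B^k$ for some $k\ge1$.
\item[(d)] $A^{k_0}\sim B^{k_0}$.
\end{enumerate}
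These conditions are decidable from $A$ and $B$. Moreover, $A\sim B$ if and only if $H^{[p]}$ and $H'^{[p]}$ are joined by a translation invariant gapped path for every sufficiently large $p$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:nec}, applied to the blocked chains, shows that (a) implies (c). If (c) holds, then $A^{kp}\approx B^{kp}$ for large $p$, and Theorem~\ref{thm:comm} gives (b). Clearly (b) implies (a), and (d) implies (c).

We next use an observation of Kim and Roush~\cite{KR79} (see also~\cite[Sec.~7.5]{LM}). \emph{If $z\mapsto z^n$ is injective on the nonzero eigenvalues of $C\oplus D$ and $C^n\sim D^n$, then $C\sim D$.} To see this, let $j$ bound the sizes of $C$ and $D$. Choose a polynomial $f$ such that $f(z^n)-z$ vanishes to order $j$ at each of these eigenvalues. Then $C^{nj}f(C^n)=C^{nj+1}$, and likewise for $D$. If $(R,S)$ is a shift equivalence between $C^n$ and $D^n$, it follows that $(C^{nj}R,\,D^{nj}S)$ is one between $C$ and $D$.

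For $C=A^{k_0}$ and $D=B^{k_0}$ the injectivity holds for every $n$. Since (c) gives $A^{kk_0}\sim B^{kk_0}$, it implies (d). The integer $k_0$ is computable, and shift equivalence is decidable~\cite{KR88}.

For the last statement, $A\sim B$ gives $A^p\approx B^p$ for all large $p$, so Theorem~\ref{thm:comm} applies. Conversely, take a large $p$ coprime to $k_0$. Proposition~\ref{prop:nec} gives $A^p\sim B^p$, and the observation gives $A\sim B$.
\end{proof}

Let us see how much of this the degeneracy misses. For $k\ge1$ put
\[
A_j=\begin{pmatrix}1&2^j\\2^{2k-j}&1\end{pmatrix},\qquad j=0,\dots,k .
\]
All the chains $H_{A_j}$ have degeneracy $(1+2^k)^N+(1-2^k)^N$ on the ring of length $N$. Suppose that two of them are in the same phase after blocking. Here $k_0=1$, so $A_i\sim A_j$. The matrix $R$ in~\eqref{eq:se} has odd determinant, because $A_i$ does, and it satisfies $(A_i-\openone)R=R(A_j-\openone)$. The largest powers of two dividing $A_i-\openone$ and $A_j-\openone$ are therefore equal, so $i=j$. We obtain $k+1$ distinct phases with the same degeneracy on every ring.

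Kim and Roush~\cite{KR99} found primitive matrices that are shift equivalent but not strong shift equivalent. Their graph chains are joined by no commuting path, although they are joined by one after every sufficiently large blocking.

Finally we return to the definition of~\cite{Beigi}, where the path is translation invariant, need not commute, and no blocking is allowed. We quote the following from the recent preprint~\cite[Corollary D]{BBBD}. If $A$ is primitive and its shift has an orbit of every least period $n\ge2$, then every primitive matrix shift equivalent to $A$ is strong shift equivalent to $A$. Only the next corollary depends on this result.

\begin{corollary}\label{cor:noblock}
Let $H$ and $H'$ be commuting chains with matrices $A$ and $B$. Suppose that every irreducible block of $A$ is either a single cycle, or is primitive and has orbits of every least period $n\ge2$. Then $H$ and $H'$ are joined by a translation invariant gapped path if and only if $A\sim B$. The path can then be chosen to be commuting.
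\end{corollary}

\begin{proof}
By Theorem~\ref{thm:comm} and Proposition~\ref{prop:nec}, it suffices to show that~\eqref{eq:se} implies $A\approx B$. Write $R$ and $S$ in block form according to the irreducible blocks of $A$ and $B$. If $R_{ij}\ne0$ and $S_{ji'}\ne0$, then $RB^nS=A^{n+\ell}$ has a nonzero $(i,i')$ block for some $n$, so $i=i'$. The same holds with $A$ and $B$ exchanged. Neither $R$ nor $S$ has a zero row or column, since $A^\ell$ and $B^\ell$ have none. Hence the blocks of $A$ and $B$ are matched in shift equivalent pairs.

The partner of a cycle has spectral radius one and the same traces of powers, so it is a cycle of the same length. The partner of a primitive block is primitive, because $B^{n+\ell}=SA^nR$. The quoted theorem now applies to each primitive pair.
\end{proof}

\section{A gapped phase with no commuting Hamiltonian}\label{sec:noncomm}

One might expect every gapped frustration free chain to be in the phase of a commuting one. Without blocking this is false.

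Let $T$ be the translation of the ring. Along a translation invariant gapped path, the multiplicities of the eigenvalues of $T$ on the ground space are continuous, and hence constant. Ancillas do not change them. For $H_A$, the operator $T$ permutes the closed walks and fixes those that repeat a single loop. By Theorem~\ref{thm:comm}, any chain joined to a commuting one by such a path therefore satisfies
\begin{align}\label{eq:twist}
\tr(TP_N)=\tr A\ge0
\end{align}
for all large $N$ divisible by some $q$.

Take $d=5$ and call the basis vectors colours. With $\ket{s_{ab}}=\sum_{c\ne a,b}\ket c$, define
\begin{align}\label{eq:colour}
h=\sum_{a,b}\proj a\otimes\proj{s_{ab}}\otimes\proj b+\openone\otimes\sum_a\proj{a}\otimes\proj{a} .
\end{align}

\begin{theorem}
For $N\ge4$, the Hamiltonian defined by~\eqref{eq:colour} has ground state energy zero, gap at least $1$, and $\tr(TP_N)=-1$. Consequently no translation invariant gapped path joins it to a commuting chain.
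\end{theorem}

\begin{proof}
We use a supersymmetric complex as in~\cite{FSB}, and a local bound on its Laplacian in the manner of Garland~\cite{Garland}. Let $\cK_n$ have as an orthonormal basis the partial colourings of the ring with $n$ blank sites and no two adjacent sites of the same colour. The Hamiltonian preserves $\cK_0$ and is at least $1$ on its orthogonal complement.

Let $q_j$ send a configuration with a blank at $j$ to the sum of its allowed colourings at $j$, and send all other configurations to zero. Let $Q_j$ be $q_j$ multiplied by $-1$ for each blank before $j$. The $q_j$ commute and square to zero, so $Q=\sum_jQ_j$ satisfies $Q^2=0$. On $\cK_0$ we have $H_N=\sum_jq_jq_j^\dagger=QQ^\dagger$.

Consider $\Delta=QQ^\dagger+Q^\dagger Q=\sum_{i,j}\{Q_i,Q_j^\dagger\}$, and let $n_j$ project onto a blank at $j$. A blank has at least three allowed colours, so $\{Q_j,Q_j^\dagger\}\ge3n_j$. For distinct nonadjacent sites the anticommutator vanishes.

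For adjacent $i$ and $j$ it equals $q_iq_j^\dagger-q_j^\dagger q_i$, up to a sign that depends on the configuration. This operator moves the colour of $j$ to a blank at $i$ if the result is allowed, and gives zero otherwise. It is a partial isometry from the range of $n_i(1-n_j)$ into that of $n_j(1-n_i)$. Its sum with its adjoint is thus at least $-(n_i+n_j)$. Adding all terms,
\[
\Delta\ge3\sum_jn_j-2\sum_jn_j=\sum_jn_j .
\]
So the complex is exact at $\cK_n$ for $n\ge1$. The nonzero eigenvalues of $QQ^\dagger$ on $\cK_0$ are those of $Q^\dagger Q$ on $\cK_1$. These are eigenvalues of $\Delta$ on $\cK_1$, and so are at least $1$.

Extend $T$ to $\cK_n$ by including the sign $(-1)^{n-1}$ when site $N$ is blank. Then $T$ commutes with $Q$. By exactness, its trace on $\ker H_N$ is $\sum_n(-1)^n\tr(T|_{\cK_n})$. The only configuration fixed by the translation is the one with all sites blank, which contributes $(-1)^N(-1)^{N-1}=-1$. In particular $\ker H_N\ne0$, and~\eqref{eq:twist} fails.
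\end{proof}

\section{Summary and Outlook}

We attached an integer matrix to every commuting chain. Its strong shift equivalence class is the complete invariant of commuting paths. After blocking, shift equivalence of powers is the complete invariant of all gapped paths. The ground state degeneracy records only the traces of the powers of this matrix, which suffice for scale invariant chains but not in general.

We have not decided whether every shift equivalent pair is joined by a translation invariant gapped path without blocking. For primitive matrices the remaining ambiguity is finite, since a shift equivalence class contains finitely many strong shift equivalence classes of such matrices~\cite[Corollary C]{BBBD}. The pair of~\cite{KR99} is a concrete test. By Theorem~\ref{thm:comm}, any translation invariant gapped path joining its two chains would have to pass through non-commuting Hamiltonians.

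Section~\ref{sec:noncomm} shows that non-commuting chains also give new translation invariant phases. The obstruction found there involves the translation by one site, and it would be interesting to know whether any obstruction survives blocking.

\end{document}
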